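\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\Ptens}{\mathbin{\widehat\otimes}}
\newcommand*{\B}{\mathcal B}
\newcommand*{\K}{\mathcal K}
\newcommand*{\HH}{\mathcal H}
\newcommand*{\CC}{\mathbb C}
\newcommand*{\Sc}{\mathscr S}
\newcommand*{\one}{\mathbf 1}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\hd}{dh}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\db}{db}

\begin{document}

\title[Homological dimension at most one]{Locally $C^*$-algebras of homological\\ dimension at most one}
\author{Claude}
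\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a locally $C^*$-algebra has global dimension at most one if and
only if it is topologically ${}^*$-isomorphic to a Cartesian product of full
matrix algebras. In particular, every infinite-dimensional $C^*$-algebra has
global dimension and homological bidimension at least two. We also prove that a
locally $C^*$-algebra is biprojective as soon as all its essential left Banach
modules have homological dimension at most one, and we give an explicit model for
all such algebras. These results strengthen the characterizations of
superbiprojective and biprojective locally $C^*$-algebras due to Pirkovskii and
Selivanov.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the gap between the values $0$ and $2$ of the
homological dimensions of $C^*$-algebras and of their inverse limits.
A.~Yu.~Pirkovskii and Yu.~V.~Selivanov \cite{PS} showed that a locally
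$C^*$-algebra is biprojective precisely when its essential left modules are
projective. They also showed that a \emph{biprojective} locally $C^*$-algebra of
bidimension at most one is a Cartesian product of full matrix algebras. Their
theorems lead to two questions.

\medskip

\emph{For which locally $C^*$-algebras $A$ is it true that}
\begin{itemize}
\item[\rm(i)] \emph{every essential left $A$-module has homological dimension at
most one?}
\item[\rm(ii)] \emph{every left $A$-module has homological dimension at most
one, that is, $\dg A\le1$?}
\end{itemize}

\medskip

The second question has a long history for $C^*$-algebras. By A.~Ya.~Helemskii's
global dimension theorem, $\dg A\ge2$ for each commutative Banach algebra with
infinite spectrum (see \cite[Chapter V]{Hel89}). The same bound was obtained by
Helemskii \cite{Hel72} for certain $C^*$-algebras close to commutative ones, and
by Z.~A.~Lykova \cite{Lyk} for infinite-dimensional CCR-algebras. O.~Yu.~Aristov
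\cite{Ari} obtained it for a class of separable $C^*$-algebras which includes the
non-unital ones and the infinite-dimensional GCR-algebras. To our knowledge, even
the weaker inequality $\db A\ge2$ has remained open for general
infinite-dimensional $C^*$-algebras. For $A=\B(H)$ it is Problem~21 of
Helemskii's list \cite{Hel94}; see the discussion in \cite{LS}.

We answer both questions in Theorems \ref{thm:ess} and \ref{thm:main}.
Property (i) characterizes the biprojective algebras. So, in the theorem of
\cite[\S4.2]{PS}, projectivity of essential modules may be weakened to dimension
at most one. Property (ii) characterizes the Cartesian products of full matrix
algebras. So, in the theorem of \cite[\S5]{PS}, the assumption of biprojectivity
may be dropped, and the bidimension may be replaced by the global dimension. In
both cases it is enough to test Banach modules. As a consequence, the global
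dimension theorem holds for all infinite-dimensional $C^*$-algebras
(Corollary~\ref{cor:cstar}).

The proofs rest on two constructions of modules of dimension at least two. The
first (Proposition~\ref{prop:orth}) is modelled on the commutative theory, where
Phillips' lemma and an estimate for triangular matrices are applied to a
convergent family of characters. A general $C^*$-algebra may have no characters.
We use states instead, and compare their GNS representations by means of
asymptotically intertwining contractions. The second construction
(Proposition~\ref{prop:compact}) produces an essential module over the algebra of
compact operators. In Section~\ref{sec:ess} we combine the two with a description
of annihilator locally $C^*$-algebras in terms of bornologies.

\section{Preliminaries}

Our conventions are those of \cite{PS}. Topological algebras and modules are
complete Hausdorff locally convex spaces over $\CC$, and all products and actions
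are jointly continuous. Algebras need not be unital. A \emph{Banach module} is a
topological module whose underlying space is a Banach space. A left $A$-module
$X$ is \emph{essential} if the linear span $A\cdot X$ of the elements $a\cdot x$
is dense in $X$. We write $\Ptens$ for the completed projective tensor product,
$\B$ and $\K$ for spaces of bounded and compact operators, and $\one_S$ for the
indicator function of a set $S$, with $\one_s=\one_{\{s\}}$. Inner products are
linear in the first variable.

A \emph{locally $C^*$-algebra} is a topological ${}^*$-algebra $A$ whose topology
is given by $C^*$-seminorms. For each continuous $C^*$-seminorm $p$, the quotient
$A_p=A/\Ker p$ is a $C^*$-algebra, and $A=\varprojlim A_p$ (see \cite{NCP}). If
$h=(h_p)\in A$ is self-adjoint and $f$ is a continuous function on $\mathbb R$
with $f(0)=0$, then $f(h)=(f(h_p))$ is therefore an element of $A$, and
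$p(f(h))\le\sup|f|$ for all $p$.

For relative homological algebra we refer to \cite[Chapters III, IV]{Hel89}. The
\emph{homological dimension} $\hd X$ of a left topological $A$-module $X$ is at
most $n$ if and only if $\Ext^{n+1}_A(X,Y)=0$ for all $Y$. The \emph{global
dimension} $\dg A$ is the supremum of $\hd X$ over all $X$. The
\emph{bidimension} $\db A$ is at most $n$ if and only if the continuous
Hochschild cohomology group $\HH^{n+1}(A,M)$ vanishes for all topological
$A$-bimodules $M$. One always has $\dg A\le\db A$. For left Banach modules $X$
and $Y$, the bar resolution gives
\begin{equation}\label{eq:ext}
\Ext^n_A(X,Y)=\HH^n(A,\B(X,Y)),
\end{equation}
where $(a\cdot T\cdot b)x=a\cdot T(b\cdot x)$. All our lower bounds come from
groups of this form. Hence, for a Banach or Fr\'echet algebra, they also hold
when the dimensions are computed in the category of Banach or Fr\'echet modules.

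An algebra $A$ is \emph{biprojective} if it is projective as an $A$-bimodule,
\emph{superbiprojective} if in addition $\db A\le1$, and \emph{contractible} if
$\db A=0$. Cartesian products of full matrix algebras are contractible
(J.~L.~Taylor; see \cite[Example 4.1]{PS}). We call $A$ an \emph{annihilator
algebra} if $A$ is the only closed left ideal with zero right annihilator and the
only closed right ideal with zero left annihilator. The \emph{socle} of a locally
$C^*$-algebra is the sum of its minimal left ideals.

We shall use the following known results.

\begin{theorem}\label{thm:known}
Let $B$ be a $C^*$-algebra.
\begin{itemize}
\item[\rm(i)] If every self-adjoint element of $B$ has finite spectrum, then
$\dim B<\infty$ \textup{\cite[Exercise 4.6.14]{KR}}.
\item[\rm(ii)] $B$ is an annihilator algebra if and only if its socle is dense,
and if and only if it is a $c_0$-sum of algebras of the form $\K(H)$
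\textup{\cite[4.7.20]{Dix}}.
\item[\rm(iii)] $B$ is biprojective if and only if it is a $c_0$-sum of full
matrix algebras \textup{(\cite{Hel72} and \cite[Theorem 4.62]{Sel})}.
\end{itemize}
\end{theorem}

\begin{theorem}[{\cite[\S\S3.3, 4.2]{PS}}]\label{thm:PS}
Let $A$ be a locally $C^*$-algebra.
\begin{itemize}
\item[\rm(i)] $A$ is an annihilator algebra if and only if its socle is dense.
In this case each $A_p$ is an annihilator algebra.
\item[\rm(ii)] $A$ is biprojective if and only if all essential left topological
$A$-modules are projective, and if and only if some biprojective $C^*$-algebra is
continuously embedded in $A$ as a dense ${}^*$-subalgebra. In this case each
$A_p$ is biprojective.
\end{itemize}
\end{theorem}

\section{Modules of homological dimension at least two}

\subsection{Two lemmas}
Let $A$ be a topological algebra, $C$ a unital $C^*$-algebra, and
$\theta\colon A\to C$ a continuous homomorphism. Let $X$ be a unital left Banach
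$C$-module with $\|c\cdot x\|\le\|c\|\,\|x\|$. Put $P_X=C\Ptens C\Ptens X$ and
define
\[
\partial\colon P_X\to C\Ptens X,\qquad
\partial(u\otimes v\otimes x)=uv\otimes x-u\otimes v\cdot x .
\]
The algebra $C$ acts on both tensor products by left multiplication in the first
factor, and $\partial$ is a module morphism. Set $Y_X=\Ker\partial$. We regard
all $C$-modules as $A$-modules via $\theta$.

The first lemma is a standard device; compare the treatment of algebras of
bidimension at most one in \cite{CQ}.

\begin{lemma}\label{lem:D}
If $\Ext^2_A(X,Y_X)=0$, then there is a continuous linear map
$D\colon A\to\B(X,P_X)$ such that, for all $a,b\in A$ and $x\in X$,
\begin{align}
D(ab)x&=a\cdot D(b)x+D(a)(b\cdot x),\label{eq:der}\\
\partial(D(a)x)&=\theta(a)\otimes x-1\otimes a\cdot x.\label{eq:lift}
\end{align}
\end{lemma}

\begin{proof}
The map $D_0(a)x=1\otimes\theta(a)\otimes x$ satisfies \eqref{eq:lift}. Its
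Hochschild coboundary is
\[
(\delta D_0)(a,b)x=\theta(a)\otimes\theta(b)\otimes x
-1\otimes\theta(ab)\otimes x+1\otimes\theta(a)\otimes b\cdot x,
\]
and $\partial$ annihilates this element. Thus $\delta D_0$ is a continuous
$2$-cocycle with values in $\B(X,Y_X)$. By \eqref{eq:ext}, it equals $\delta D_1$
for a continuous linear map $D_1\colon A\to\B(X,Y_X)$. Take $D=D_0-D_1$.
\end{proof}

The second lemma is a substitute, for nets, of R.~S.~Phillips' lemma \cite{RSP}.
It lets us avoid all separability assumptions. Its proof adapts J.~Kupka's
disjointization argument \cite{Kup}.

\begin{lemma}\label{lem:phillips}
Let $\Lambda$ be an infinite directed set, and let $\Gamma$ be a set whose
cardinality $\kappa$ is the successor of $|\Lambda|$. Let
$\Phi_\alpha\colon\ell_\infty(\Lambda\times\Gamma)\to\CC^r$
$(\alpha\in\Lambda\times\Gamma)$ be uniformly bounded linear operators such that
\[
\lim_{\mu\in\Lambda}\ \sup_{\gamma\in\Gamma}\|\Phi_{(\mu,\gamma)}(z)\|=0
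\qquad(z\in\ell_\infty(\Lambda\times\Gamma)).
\]
Then for each $\varepsilon>0$ and $\mu_0\in\Lambda$ there is
$\alpha=(\mu,\gamma)$ with $\mu\ge\mu_0$ and
$\|\Phi_\alpha(\one_\alpha)\|<\varepsilon$.
\end{lemma}

\begin{proof}
We may give $\CC^r$ the $\ell_1$-norm. Let $\nu_\alpha$ be the variation of the
finitely additive measure $S\mapsto\Phi_\alpha(\one_S)$. The $\nu_\alpha$ are
positive and finitely additive, and their total masses are bounded by a constant
$K$. Suppose that $\|\Phi_\alpha(\one_\alpha)\|\ge\varepsilon$ for all $\alpha$
in $S_0=\{(\mu,\gamma):\mu\ge\mu_0\}$.

Call $S\subset S_0$ \emph{large} if, for all sufficiently large $\mu$, it meets
the row $\{\mu\}\times\Gamma$ in $\kappa$ points. We claim that each large set
$S$ has a large subset $S'$ with
\begin{equation}\label{eq:drop}
\nu_\alpha(S')\le\nu_\alpha(S)-\varepsilon/2\qquad(\alpha\in S').
\end{equation}
Splitting the rows, we find pairwise disjoint large sets $T_\beta\subset S$,
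$\beta<\kappa$. For each $\beta$ choose $\mu_\beta$ such that, for all
$\mu\ge\mu_\beta$, the set $T_\beta$ meets the row of $\mu$ and
$\sup_\gamma\|\Phi_{(\mu,\gamma)}(\one_{T_\beta})\|<\varepsilon/2$. Since
$\kappa=|\Lambda|^+$, there is $\mu_*$ such that $\mu_\beta=\mu_*$ for $\kappa$
indices $\beta$. Distribute these indices among the rows $\mu\ge\mu_*$ so that
each row receives $\kappa$ of them. For each such $\beta$, pick one point of
$T_\beta$ in the row to which $\beta$ was assigned. The chosen points form a
large set $S'$. If $\alpha\in S'$ was picked from $T_\beta$, then
$T_\beta\setminus\{\alpha\}$ is disjoint from $S'$, and
\[
\nu_\alpha(T_\beta\setminus\{\alpha\})\ge
\|\Phi_\alpha(\one_\alpha)\|-\|\Phi_\alpha(\one_{T_\beta})\|\ge\varepsilon/2 .
\]
This proves \eqref{eq:drop}.

Iterating, we get large sets $S_0\supset S_1\supset\cdots$ with
$\nu_\alpha(S_n)\le K-n\varepsilon/2$ for $\alpha\in S_n$. Large sets are
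non-empty, so this is impossible for $n>2K/\varepsilon$.
\end{proof}

\subsection{Algebras with an orthogonal sequence}

\begin{proposition}\label{prop:orth}
Let $A$ be a topological algebra, and let $\theta\colon A\to C$ be a continuous
homomorphism to a unital $C^*$-algebra. Suppose that $A$ contains a sequence
$(e_k)$ such that
\begin{itemize}
\item[\rm(a)] $e_je_k=0$ whenever $j\ne k$;
\item[\rm(b)] the finite sums $\sum\pm e_k$, taken over distinct indices, form a
bounded subset of $A$;
\item[\rm(c)] each $\theta(e_k)$ is positive and has norm $1$.
\end{itemize}
Then there are left Banach $A$-modules $X$ and $Y$ with $\Ext^2_A(X,Y)\ne0$. If,
in addition, $\theta(A)$ is an ideal of $C$ and some $g\in A$ satisfies
$ge_k=e_k$ for all $k$, then $X$ can be chosen essential.
\end{proposition}

\begin{proof}
\emph{Step 1: asymptotic intertwiners.}
Choose states $\omega_k$ of $C$ with $\omega_k(\theta(e_k))=1$, and let $\omega$
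be a weak$^*$ cluster point of $(\omega_k)$. Let $H_k$ and $H$ be the
corresponding GNS spaces, with cyclic unit vectors $\xi_k$ and $\xi$. We write
the action of $C$ on these spaces by juxtaposition. By (c) and (a),
\begin{equation}\label{eq:eigen}
\theta(e_k)\xi_k=\xi_k,\qquad\theta(e_j)\xi_k=0\quad(j\ne k).
\end{equation}

Let $\Lambda$ be the set of non-empty finite subsets of $C$, directed by
inclusion. For each $\lambda\in\Lambda$ there are an integer
$k=k(\lambda)\ge|\lambda|$ and a linear contraction $R_\lambda\colon H\to H_k$
such that
\begin{equation}\label{eq:R}
\|R_\lambda c\xi-c\xi_k\|\le\frac1{|\lambda|},\qquad
\bigl|\,\|c\xi_k\|-\|c\xi\|\,\bigr|\le\frac1{|\lambda|}\qquad(c\in\lambda).
\end{equation}
To see this, let $E$ be the linear span of $\lambda$. Since $\dim E<\infty$,
there is a subsequence along which $\omega_k(b^*c)\to\omega(b^*c)$ for all
$b,c\in E$. Choose $b_1,\dots,b_n\in E$ such that the $b_i\xi$ form an
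orthonormal basis of $E\xi$. Define $T_k\colon H\to H_k$ by $T_kb_i\xi=b_i\xi_k$
and $T_k=0$ on $(E\xi)^\perp$. Along the subsequence, the Gram matrix of the
vectors $b_i\xi_k$ tends to the identity, so $\limsup\|T_k\|\le1$. Every $c\in E$
differs from a linear combination of the $b_i$ by some $c'\in E$ with $c'\xi=0$,
and then $\|T_kc\xi-c\xi_k\|=\|c'\xi_k\|\to0$. Hence
$R_\lambda=T_k/\max\{1,\|T_k\|\}$ satisfies \eqref{eq:R} for a suitable large
$k$.

We abbreviate $H_{k(\lambda)}$, $\xi_{k(\lambda)}$, $e_{k(\lambda)}$ to
$H_\lambda$, $\xi_\lambda$, $e_\lambda$, and put
\[
\eta_\lambda(c)=R_\lambda^*(c^*\xi_\lambda)\in H\qquad(c\in C).
\]
The map $\eta_\lambda$ is a conjugate-linear contraction. For $c\in C$ and
$h\in H$ we have
\begin{align}
\lim_\lambda\|cR_\lambda h-R_\lambda ch\|&=0,\label{eq:inter}\\
\lim_\lambda\|\eta_\lambda(c)-c^*\xi\|&=0.\label{eq:eta}
\end{align}
Indeed, \eqref{eq:inter} follows from \eqref{eq:R} for $h\in C\xi$, and then by
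density for all $h$. Also by \eqref{eq:R},
$\limsup\|\eta_\lambda(c)\|\le\|c^*\xi\|$ and
\[
\langle\eta_\lambda(c),c^*\xi\rangle
=\langle c^*\xi_\lambda,R_\lambda c^*\xi\rangle\to\|c^*\xi\|^2,
\]
which gives \eqref{eq:eta}.

\smallskip
\emph{Step 2: the module.}
Take $\Gamma$ as in Lemma \ref{lem:phillips}. From now on $\alpha$ stands for a
pair $(\mu,\gamma)\in\Lambda\times\Gamma$. Form the $\ell_\infty$-sum of the
$C$-modules $H_\mu$ over all such pairs. For
$z\in\ell_\infty(\Lambda\times\Gamma)$, let $\widehat z$ be the element of this
sum whose $\alpha$th coordinate is $z(\alpha)\xi_\mu$. Let $X$ be the closed
$C$-submodule generated by all $\widehat z$. We denote by
$q_\alpha\colon X\to H_\mu$ the coordinate maps, and put
$x_\alpha=\widehat{\one_\alpha}$.

Under the additional hypothesis,
$\theta(g)\xi_k=\theta(ge_k)\xi_k=\xi_k$ for all $k$. Hence
$c\cdot\widehat z=(c\,\theta(g))\cdot\widehat z\in A\cdot X$ for all $c\in C$,
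and $X$ is essential.

It remains to prove that $\Ext^2_A(X,Y_X)\ne0$. Assume the contrary, and let $D$
be given by Lemma~\ref{lem:D}. By (b), there is $K$ such that
$\|D(\sum\pm e_k)\|\le K$ for all the sums in question.

\smallskip
\emph{Step 3: two families of functionals.}
For $\lambda\in\Lambda$ and $\alpha=(\mu,\gamma)$, define linear functionals
$M_{\lambda\alpha}$, $N_{\lambda\alpha}$ on $P_X$ and $Q_{\lambda\alpha}$ on
$C\Ptens X$ by
\begin{align*}
M_{\lambda\alpha}(u\otimes v\otimes x)
&=\bigl\langle R_\mu^*q_\alpha x,\ \eta_\lambda(uv)-v^*\eta_\lambda(u)\bigr\rangle,\\
N_{\lambda\alpha}(u\otimes v\otimes x)
&=\bigl\langle q_\alpha x,\ (v^*R_\mu-R_\mu v^*)\eta_\lambda(u)\bigr\rangle,\\
Q_{\lambda\alpha}(u\otimes x)
&=\bigl\langle R_\mu^*q_\alpha x,\ \eta_\lambda(u)\bigr\rangle .
\end{align*}
They all have norm at most $2$. Since $q_\alpha(v\cdot x)=v\,q_\alpha x$, we have
\begin{equation}\label{eq:MNQ}
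M_{\lambda\alpha}=N_{\lambda\alpha}+Q_{\lambda\alpha}\circ\partial .
\end{equation}
By \eqref{eq:eigen} and the self-adjointness of $\theta(e_\lambda)$, we have
$\eta_\lambda(\theta(e_\lambda)u)=\eta_\lambda(u)$. Therefore
\begin{equation}\label{eq:Minv}
M_{\lambda\alpha}(e_\lambda\cdot t)=M_{\lambda\alpha}(t)\qquad(t\in P_X).
\end{equation}
Finally, for each $t\in P_X$,
\begin{alignat}{2}
\lim_\lambda M_{\lambda\alpha}(t)&=0&\qquad&\text{for fixed $\alpha$},\label{eq:Mlim}\\
\lim_\mu\,\sup_\gamma|N_{\lambda,(\mu,\gamma)}(t)|&=0&&\text{for fixed $\lambda$}.\label{eq:Nlim}
\end{alignat}
For elementary tensors these follow from \eqref{eq:eta} and \eqref{eq:inter},
respectively. The general case follows by uniform boundedness and density.

\smallskip
\emph{Step 4: an almost triangular matrix.}
Put $m(\lambda,\alpha)=M_{\lambda\alpha}(D(e_\lambda)x_\alpha)$. Suppose that
$k(\lambda)\ne k(\mu)$. Then $e_\lambda e_\mu=0$, $e_\mu\cdot x_\alpha=x_\alpha$
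and $e_\lambda\cdot x_\alpha=0$. Applying \eqref{eq:der} to $e_\lambda e_\mu$, we
get $D(e_\lambda)x_\alpha=-e_\lambda\cdot D(e_\mu)x_\alpha$. So, by
\eqref{eq:Minv},
\[
m(\lambda,\alpha)=-M_{\lambda\alpha}(D(e_\mu)x_\alpha).
\]
The tensor on the right does not depend on $\lambda$, and $k(\lambda)\to\infty$.
Thus \eqref{eq:Mlim} gives
\begin{equation}\label{eq:mzero}
\lim_\lambda m(\lambda,\alpha)=0\qquad\text{for each $\alpha$}.
\end{equation}
On the other hand, \eqref{eq:lift} gives
$\partial(D(e_\lambda)x_\alpha)=\theta(e_\lambda)\otimes x_\alpha$ when
$k(\lambda)\ne k(\mu)$. In this case, by \eqref{eq:MNQ},
\begin{equation}\label{eq:mone}
m(\lambda,\alpha)=N_{\lambda\alpha}(D(e_\lambda)x_\alpha)
+\langle\eta_\mu(1),\eta_\lambda(1)\rangle .
\end{equation}

By \eqref{eq:eta}, there is $\mu_0$ such that $\|\eta_\lambda(1)-\xi\|\le1/8$ for
$\lambda\ge\mu_0$. For $\lambda,\mu\ge\mu_0$, the last term of \eqref{eq:mone} is
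then within $1/4$ of $1$. We now choose successively
$\lambda_1,\alpha_1,\lambda_2,\alpha_2,\dots$, where
$\alpha_s=(\mu_s,\gamma_s)$, so that $\lambda_s,\mu_s\ge\mu_0$,
\[
k(\lambda_1)<k(\mu_1)<k(\lambda_2)<k(\mu_2)<\cdots,
\]
and the numbers $m_{rs}=m(\lambda_r,\alpha_s)$ satisfy
\begin{equation}\label{eq:tri}
|m_{rs}-1|\le\tfrac38\quad(r\le s),\qquad|m_{rs}|\le\tfrac18\quad(r>s).
\end{equation}
The choice of $\lambda_r$ is possible by \eqref{eq:mzero}. To choose $\alpha_s$,
apply Lemma \ref{lem:phillips} with $\varepsilon=1/8$ to the operators
\[
\Phi_\alpha(z)=\bigl(N_{\lambda_r\alpha}(D(e_{\lambda_r})\widehat z\,)\bigr)_{r=1}^s .
\]
Its hypothesis holds by \eqref{eq:Nlim}. It provides $\alpha_s$, with $\mu_s$ as
large as we please, such that
$|N_{\lambda_r\alpha_s}(D(e_{\lambda_r})x_{\alpha_s})|<1/8$ for all $r\le s$.
The first inequality in \eqref{eq:tri} now follows from \eqref{eq:mone}.

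\smallskip
\emph{Step 5: the contradiction.}
Let $G=(G_{rs})$ be a scalar $n\times n$ matrix with operator norm $\|G\|$. For
$\sigma,\tau\in\{-1,1\}^n$ put
\[
L_{\sigma\tau}=\sum_{r,s=1}^nG_{rs}\sigma_r\tau_sM_{\lambda_r\alpha_s},\qquad
t_{\sigma\tau}=D\Bigl(\sum_{r=1}^n\sigma_re_{\lambda_r}\Bigr)
\Bigl(\sum_{s=1}^n\tau_sx_{\alpha_s}\Bigr).
\]
The $\alpha_s$ are distinct, so $\|t_{\sigma\tau}\|\le K$. By the definition of
$M_{\lambda\alpha}$, the value of $L_{\sigma\tau}$ at $u\otimes v\otimes x$ has
the form $\sum_{r,s}G_{rs}\langle y_s,w_r\rangle$, where $y_s,w_r\in H$,
$\|y_s\|\le\|x\|$ and $\|w_r\|\le2\|u\|\,\|v\|$. Hence
$\|L_{\sigma\tau}\|\le2n\|G\|$. Averaging $L_{\sigma\tau}(t_{\sigma\tau})$ over
all $\sigma$ and $\tau$, we obtain
\[
\Bigl|\sum_{r,s=1}^nG_{rs}m_{rs}\Bigr|\le2nK\|G\| .
\]
As in the study of the triangular projection in \cite{KP}, we test this on the
matrix with $G_{rs}=1/(s-r)$ for $r\ne s$ and $G_{rr}=0$. By Hilbert's
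inequality, $\|G\|\le\pi$. In view of \eqref{eq:tri},
\[
2\pi nK\ge\Bigl(\frac58-\frac18\Bigr)\sum_{1\le r<s\le n}\frac1{s-r}
=\frac n2\sum_{l=1}^{n-1}\Bigl(\frac1l-\frac1n\Bigr).
\]
This fails for large $n$, and the proof is complete.
\end{proof}

\subsection{Algebras of compact operators}
For $A=\K(H)$ and the inclusion $\theta\colon\K(H)\to\B(H)$, no element $g$ as in
Proposition~\ref{prop:orth} exists. To obtain an essential module in this case we
need a different argument.

\begin{proposition}\label{prop:compact}
Let $A$ be a topological algebra, and let $H$ be an infinite-dimensional Hilbert
space. Suppose that there are continuous homomorphisms $\iota\colon\K(H)\to A$
and $\theta\colon A\to\K(H)$ such that $\theta\circ\iota$ is the identity. Then
there are an essential left Banach $A$-module $X$ and a left Banach $A$-module
$Y$ with $\Ext^2_A(X,Y)\ne0$.
\end{proposition}

\begin{proof}
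Fix an orthonormal basis $(b_j)_{j\in I}$ of $H$ and an index $0\in I$. Let
$e_{ij}$ be the matrix units, so that $e_{ij}b_j=b_i$, and let $\ell_\infty(I)$
act on $H$ by diagonal operators. Take a set $\Gamma$ with $|\Gamma|>2^{|I|}$,
and put
\[
C=\B(H),\qquad X=\K(\ell_2(\Gamma),H).
\]
The $A$-module $X$ is essential, because the finite-rank operators are dense in
it. Let $(\delta_\gamma)$ be the standard basis of $\ell_2(\Gamma)$. Let
$x_{j\gamma}\in X$ send $\delta_\gamma$ to $b_j$ and the other basis vectors
to~$0$.

Assume that $\Ext^2_A(X,Y_X)=0$. Composing the map of Lemma \ref{lem:D} with
$\iota$, we get a bounded operator $D\colon\K(H)\to\B(X,P_X)$ that satisfies
\eqref{eq:der} and \eqref{eq:lift} for the natural actions of $\K(H)$. Put
$K=\|D\|$.

\smallskip
\emph{Step 1: a family of bilinear forms.}
For $i\in I$, $\gamma\in\Gamma$ and $f,g\in\ell_\infty(I)$, define a functional
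of norm at most $\|f\|\,\|g\|$ on $P_X$ by
\[
L^{i\gamma}_{f,g}(u\otimes v\otimes x)=\langle ufvgx\delta_\gamma,b_i\rangle .
\]
Put
\[
F_{j\gamma}(f,g)=L^{0\gamma}_{f,g}\bigl(D(e_{0j})x_{j\gamma}\bigr).
\]
These are bilinear forms on $\ell_\infty(I)$ of norm at most $K$.

Call a functional on $\ell_\infty(I)$ \emph{summable} if it is given by an
element of $\ell_1(I)$. For each $t\in P_X$, the form
$(f,g)\mapsto L^{i\gamma}_{f,g}(t)$ is summable in each variable separately. This
is clear for elementary tensors, and it passes to norm limits. So $F_{j\gamma}$
is determined by the numbers $F_{j\gamma}(\one_k,\one_l)$, and there are at most
$2^{|I|}$ possibilities for the family $(F_{j\gamma})_{j\in I}$. Consequently,
there are an infinite set $\Gamma_0\subset\Gamma$ and forms $F_j$ such that
$F_{j\gamma}=F_j$ for all $j\in I$ and $\gamma\in\Gamma_0$.

The functional $L^{0\gamma}_{1,f}-L^{0\gamma}_{f,1}$ is the composition of
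$\partial$ with $u\otimes x\mapsto\langle ufx\delta_\gamma,b_0\rangle$. By
\eqref{eq:lift},
$\partial(D(e_{0j})x_{j\gamma})=e_{0j}\otimes x_{j\gamma}-1\otimes x_{0\gamma}$.
Hence
\begin{equation}\label{eq:div}
F_j(1,f)-F_j(f,1)=f(j)-f(0).
\end{equation}
Next, \eqref{eq:der} applied to $e_{0j}=e_{0i}e_{ij}$ gives
\[
D(e_{0j})x_{j\gamma}=e_{0i}\cdot D(e_{ij})x_{j\gamma}+D(e_{0i})x_{i\gamma}.
\]
Since $L^{0\gamma}_{f,g}(e_{0i}\cdot t)=L^{i\gamma}_{f,g}(t)$, it follows that
\begin{equation}\label{eq:diff}
(F_j-F_i)(f,g)=L^{i\gamma}_{f,g}\bigl(D(e_{ij})x_{j\gamma}\bigr)
\qquad(\gamma\in\Gamma_0).
\end{equation}

\smallskip
\emph{Step 2: an estimate.}
Let $m\in I$, let $i_1,j_1,\dots,i_n,j_n\in I$ be distinct, and let
$g_1,\dots,g_n$ be disjointly supported elements of the unit ball of
$\ell_\infty(I)$. We claim that
\begin{equation}\label{eq:cong}
\Bigl|\sum_{r=1}^n(F_{j_r}-F_{i_r})(\one_m,g_r)\Bigr|\le K,\qquad
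\Bigl|\sum_{r=1}^n(F_{j_r}-F_{i_r})(g_r,\one_m)\Bigr|\le K .
\end{equation}
Choose distinct $\gamma_1,\dots,\gamma_n\in\Gamma_0$. For
$\sigma,\tau\in\{-1,1\}^n$, the tensor
\[
t_{\sigma\tau}=D\Bigl(\sum_r\sigma_re_{i_rj_r}\Bigr)
\Bigl(\sum_r\tau_rx_{j_r\gamma_r}\Bigr)
\]
has norm at most $K$, because both sums are partial isometries. Further,
\begin{align*}
|L^{i_r\gamma_r}_{\one_m,g_r}(u\otimes v\otimes x)|
&\le|\langle ub_m,b_{i_r}\rangle|\;\|\overline{g_r}\,v^*b_m\|\;\|x\|,\\
|L^{i_r\gamma_r}_{g_r,\one_m}(u\otimes v\otimes x)|
&\le\|u\|\;\|g_rvb_m\|\;|\langle\delta_{\gamma_r},x^*b_m\rangle| .
\end{align*}
By the Cauchy--Schwarz inequality, the sum over $r$ of either right-hand side is
at most $\|u\|\,\|v\|\,\|x\|$. Thus the functionals
$\sum_r\sigma_r\tau_rL^{i_r\gamma_r}_{\one_m,g_r}$ and
$\sum_r\sigma_r\tau_rL^{i_r\gamma_r}_{g_r,\one_m}$ have norm at most $1$. Apply
them to $t_{\sigma\tau}$ and average over $\sigma$ and $\tau$. Only the terms in
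which all three summation indices coincide survive, and \eqref{eq:diff} yields
\eqref{eq:cong}.

\smallskip
\emph{Step 3: uniform summability.}
Fix $m\in I$, and regard $\varphi_j=F_j(\one_m,\cdot\,)$ as an element of
$\ell_1(I)$. We show that for each $\varepsilon>0$ there is a finite set
$S\subset I$ with
\begin{equation}\label{eq:tight}
\sum_{l\notin S}|\varphi_j(l)|\le2\varepsilon\qquad\text{for all $j\in I$}.
\end{equation}
Suppose that this fails for some $\varepsilon$. We construct $i_r,j_r,g_r$ by
induction. Let $i_r$ be any index not used before. Take a finite set $S$ that
contains the supports of $g_1,\dots,g_{r-1}$ and satisfies
$\sum_{l\notin S}|\varphi_i(l)|<\varepsilon$ for
$i=i_1,j_1,\dots,i_{r-1},j_{r-1},i_r$. Choose $j_r$ violating \eqref{eq:tight}
for this $S$; it is necessarily a new index. There is a finitely supported $g_r$
of norm at most $1$, vanishing on $S$, with $\varphi_{j_r}(g_r)>2\varepsilon$.
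Then $\operatorname{Re}\,(\varphi_{j_r}-\varphi_{i_r})(g_r)>\varepsilon$ for all
$r$, which contradicts \eqref{eq:cong} when $n>K/\varepsilon$.

The second inequality in \eqref{eq:cong} gives, in the same way, the analogue of
\eqref{eq:tight} for the functionals $F_j(\,\cdot\,,\one_m)$.

\smallskip
\emph{Step 4: passage to the limit.}
Let $F(f,g)$ be the limit of $F_j(f,g)$ along a fixed non-principal ultrafilter
on $I$. Then $\|F\|\le K$. By Step 3, the functionals $F(\one_S,\cdot\,)$ and
$F(\,\cdot\,,\one_S)$ are summable for each finite $S\subset I$. If $S$ is finite
and $0\in S$, then \eqref{eq:div} with $f=\one_S$ gives
\begin{equation}\label{eq:flux}
F(\one_{I\setminus S},\one_S)-F(\one_S,\one_{I\setminus S})=-1 .
\end{equation}

There is a finite set $S_0\ni0$ such that $|F(f,g)|\le1/5$ for all finitely
supported $f,g$ of norm at most $1$ that vanish on $S_0$. Otherwise we could find
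pairs $f_r,g_r$ in the unit ball, supported in pairwise disjoint finite sets,
with $F(f_r,g_r)>1/5$. Averaging
$F(\sum_{r\le n}\sigma_rf_r,\sum_{r\le n}\sigma_rg_r)$ over the signs would then
give $n/5\le K$ for all $n$.

By summability, we can choose a finite $S\supset S_0$ such that
\[
|F(\one_{I\setminus S},\one_{S_0})|\le\tfrac15,\qquad
|F(\one_{S_0},\one_{I\setminus S})|\le\tfrac15 .
\]
By summability and the choice of $S_0$, we also have
\[
|F(\one_{I\setminus S},\one_{S\setminus S_0})|\le\tfrac15,\qquad
|F(\one_{S\setminus S_0},\one_{I\setminus S})|\le\tfrac15 .
\]
So the left-hand side of \eqref{eq:flux} has modulus at most $4/5$. This
contradiction shows that $\Ext^2_A(X,Y_X)\ne0$.
\end{proof}

\section{Locally $C^*$-algebras with essential modules\\ of dimension at most one}
\label{sec:ess}

\subsection{Spectra and annihilator algebras}
We first translate Proposition \ref{prop:orth} into a condition on spectra.

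\begin{lemma}\label{lem:spec}
Let $A$ be a locally $C^*$-algebra, and let $p$ be a continuous $C^*$-seminorm
on $A$. Suppose that the spectrum of a self-adjoint element $b\in A_p$ has an
accumulation point $t$. Then $\Ext^2_A(X,Y)\ne0$ for some left Banach $A$-modules
$X$ and $Y$. If $t\ne0$, then $X$ can be chosen essential.
\end{lemma}

\begin{proof}
Let $C$ be the unitization of $A_p$, and let $\theta\colon A\to C$ be the natural
map. Its range $A_p$ is an ideal of $C$. Lift $b$ to a self-adjoint $h\in A$.

Put $\rho=|t|/2$ if $t\ne0$, and $\rho=1$ otherwise. Choose pairwise disjoint
open intervals $U_k\subset(t-\rho,t+\rho)\setminus\{0\}$, each of which meets the
spectrum of $b$. Let $f_k\colon\mathbb R\to[0,1]$ be a continuous function
supported in $U_k$ and equal to $1$ at some point of that spectrum. The elements
$e_k=f_k(h)$ satisfy (a) and (c) of Proposition~\ref{prop:orth}. They satisfy (b)
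because $q(\sum\pm e_k)\le1$ for every continuous $C^*$-seminorm $q$. If $t\ne0$,
take a continuous $f$ with $f(0)=0$ and $f=1$ on $[t-\rho,t+\rho]$. Then $g=f(h)$
satisfies $ge_k=e_k$ for all $k$. Now Proposition~\ref{prop:orth} applies.
\end{proof}

The next lemma is well known (compare the results of Barnes and Yood recalled in
\cite[\S3.3]{PS}). We give the short proof of the form we need.

\begin{lemma}\label{lem:dual}
Let $B$ be a $C^*$-algebra in which the spectrum of every self-adjoint element
has no non-zero accumulation point. Then $B$ is an annihilator algebra.
\end{lemma}

\begin{proof}
By functional calculus, the projections span a dense subspace of $B$. Let $e$ be
a non-zero projection, and let $b\in eBe$ be self-adjoint. The spectrum of
$b+(\|b\|+1)e$ in $eBe$ is bounded away from $0$, so it is finite. By
Theorem~\ref{thm:known}(i), $eBe$ is finite-dimensional. Hence $e$ is a finite
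sum of projections $f$ with $fBf=\CC f$, and so $e$ lies in the socle. It remains
to apply Theorem~\ref{thm:known}(ii).
\end{proof}

\begin{definition}
A \emph{bornology} on a set $J$ is a family $\Sc$ of subsets that covers $J$ and
is closed under taking subsets and finite unions. Given $\Sc$ and non-zero
Hilbert spaces $H_\nu$ $(\nu\in J)$, put
\[
\K_\Sc(H_\nu)=\Bigl\{a\in\prod_{\nu\in J}\K(H_\nu)\ :\
(\|a_\nu\|)_{\nu\in S}\in c_0(S)\text{ for each }S\in\Sc\Bigr\}.
\]
We equip this ${}^*$-algebra with the $C^*$-seminorms
$a\mapsto\sup_{\nu\in S}\|a_\nu\|$, $S\in\Sc$.
\end{definition}

Thus $\K_\Sc(H_\nu)$ is the inverse limit of the $c_0$-sums over the sets
$S\in\Sc$, and so it is a locally $C^*$-algebra. The bornology of all subsets
gives the $c_0$-sum, and the bornology of finite subsets gives the Cartesian
product.

The following proposition is close to \cite[Theorem 3.3]{PS}, where the socle is
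assumed to be dense. The point for us is that this assumption follows from a
condition on the algebras $A_p$ alone.

\begin{proposition}\label{prop:model}
For a locally $C^*$-algebra $A$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $A$ is an annihilator algebra;
\item[\rm(ii)] each $A_p$ is an annihilator algebra;
\item[\rm(iii)] $A$ is topologically ${}^*$-isomorphic to an algebra of the form
$\K_\Sc(H_\nu)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i)~$\Rightarrow$~(ii) This is part of Theorem \ref{thm:PS}(i).

(ii)~$\Rightarrow$~(iii) Let $\pi_\nu\colon A\to\B(H_\nu)$ $(\nu\in J)$ represent
the unitary equivalence classes of non-zero continuous irreducible
${}^*$-representations of $A$. Let $S_p$ be the set of those $\nu$ for which
$\pi_\nu$ factors through $A_p$. The sets $S_p$ increase with $p$ and cover $J$.
Hence their subsets form a bornology $\Sc$.

By Theorem \ref{thm:known}(ii), $A_p$ is a $c_0$-sum of algebras of compact
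operators. Up to equivalence, the irreducible representations of such a sum are
its coordinate maps, and these are pairwise inequivalent. Therefore
$a\mapsto(\pi_\nu(a))_{\nu\in S_p}$ induces a ${}^*$-isomorphism of $A_p$ onto
the $c_0$-sum of the algebras $\K(H_\nu)$, $\nu\in S_p$. Under these
isomorphisms, the linking maps $A_q\to A_p$ become restriction maps. Passing to
the inverse limit, we get $A\cong\K_\Sc(H_\nu)$.

(iii)~$\Rightarrow$~(i) The finitely supported families of finite-rank operators
belong to the socle and are dense. Apply Theorem \ref{thm:PS}(i).
\end{proof}

\subsection{The structure theorem}
We can now answer the first question of the Introduction.

\begin{theorem}\label{thm:ess}
For a locally $C^*$-algebra $A$, the following are equivalent:
\begin{itemize}
\item[\rm(i)] $A$ is biprojective;
\item[\rm(ii)] $\hd X\le1$ for every essential left topological $A$-module $X$;
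\item[\rm(iii)] $\Ext^2_A(X,Y)=0$ for all left Banach $A$-modules $X$ and $Y$
with $X$ essential;
\item[\rm(iv)] each $A_p$ is biprojective;
\item[\rm(v)] $A$ is topologically ${}^*$-isomorphic to an algebra
$\K_\Sc(H_\nu)$ in which all the spaces $H_\nu$ are finite-dimensional.
\end{itemize}
\end{theorem}

\begin{proof}
(i)~$\Rightarrow$~(ii) and (i)~$\Rightarrow$~(iv) These follow from Theorem
\ref{thm:PS}(ii).

(ii)~$\Rightarrow$~(iii) This is clear.

(iii)~$\Rightarrow$~(v) By Lemmas \ref{lem:spec} and \ref{lem:dual}, each $A_p$
is an annihilator algebra. By Proposition \ref{prop:model}, we may assume that
$A=\K_\Sc(H_\nu)$. For each $\nu$, the coordinate embedding $\K(H_\nu)\to A$ and
the coordinate map $A\to\K(H_\nu)$ are continuous homomorphisms whose composition
is the identity of $\K(H_\nu)$. Proposition~\ref{prop:compact} shows that
$\dim H_\nu<\infty$.

(iv)~$\Rightarrow$~(v) By Theorem \ref{thm:known}(iii), each $A_p$ is a $c_0$-sum
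of full matrix algebras. So Proposition \ref{prop:model} applies. Each $H_\nu$
carries an irreducible representation of some $A_p$, and is therefore
finite-dimensional.

(v)~$\Rightarrow$~(i) The $c_0$-sum of all the algebras $\K(H_\nu)$ is
biprojective by Theorem \ref{thm:known}(iii). It is continuously embedded in
$\K_\Sc(H_\nu)$ as a dense ${}^*$-subalgebra. Apply Theorem \ref{thm:PS}(ii).
\end{proof}

\begin{remark}
Condition (ii) cannot be weakened to $\hd X\le2$. Consider the algebra
$c=(c_0)_+$ of convergent sequences, which is not biprojective. Its essential
modules are the same as arbitrary $c_0$-modules. They have dimension at most $2$,
because $c_0$ is biprojective and so $\db c_0\le2$.
\end{remark}

\section{Locally $C^*$-algebras of global dimension at most one}

We turn to the second question.

\begin{theorem}\label{thm:main}
For a locally $C^*$-algebra $A$, the following are equivalent:
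\begin{itemize}
\item[\rm(i)] $\dg A\le1$;
\item[\rm(ii)] $\db A\le1$;
\item[\rm(iii)] $\HH^2(A,M)=0$ for every Banach $A$-bimodule $M$;
\item[\rm(iv)] $\Ext^2_A(X,Y)=0$ for all left Banach $A$-modules $X$ and $Y$;
\item[\rm(v)] $A$ is topologically ${}^*$-isomorphic to a Cartesian product of
full matrix algebras;
\item[\rm(vi)] $A$ is contractible.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (vi)~$\Rightarrow$~(ii)~$\Rightarrow$~(i)~$\Rightarrow$~(iv) and
(ii)~$\Rightarrow$~(iii) follow from the definitions and the inequality
$\dg A\le\db A$.

(iii)~$\Rightarrow$~(iv) This follows from \eqref{eq:ext}.

(iv)~$\Rightarrow$~(v) By Lemma \ref{lem:spec}, every self-adjoint element of
every $A_p$ has finite spectrum. By Theorem \ref{thm:known}(i), each $A_p$ is
finite-dimensional. In the proof of Proposition~\ref{prop:model}, all the sets
$S_p$ are therefore finite, and all the spaces $H_\nu$ are finite-dimensional. So
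$\Sc$ is the bornology of finite sets, and $A\cong\prod_\nu\K(H_\nu)$.

(v)~$\Rightarrow$~(vi) This is Taylor's result recalled in Section 2.
\end{proof}

\begin{remark}
The equivalence of (v) and (vi) is due to M.~Fragoulopoulou \cite{Fra}. Under the
additional assumption that $A$ is biprojective, the implication
(ii)~$\Rightarrow$~(v) was known for $C^*$-algebras \cite[Corollary 4.64]{Sel},
for metrizable locally $C^*$-algebras \cite{PS07}, and for arbitrary locally
$C^*$-algebras \cite[\S5]{PS}.
\end{remark}

\begin{corollary}\label{cor:gap}
No locally $C^*$-algebra has $\dg A=1$ or $\db A=1$.
\end{corollary}

This does not extend to Fr\'echet ${}^*$-algebras: the convolution algebra of
smooth functions on an infinite compact Lie group has bidimension one
\cite[Corollary 5.4]{Pir}.

\begin{corollary}\label{cor:cstar}
Let $A$ be an infinite-dimensional $C^*$-algebra or, more generally, a closed
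subalgebra of $\B(H)$ that contains an infinite-dimensional $C^*$-subalgebra of
$\B(H)$. Then
\[
\db A\ge\dg A\ge2 .
\]
In particular, $\db\B(H)\ge2$ for every infinite-dimensional Hilbert space $H$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:known}(i), the $C^*$-subalgebra has a self-adjoint element
with infinite spectrum. As in Lemma \ref{lem:spec}, it therefore contains a
sequence of pairwise orthogonal positive elements of norm $1$. Apply Proposition
\ref{prop:orth} to the inclusion $A\to\B(H)$.
\end{proof}

The bound is attained, since $\dg c_0=\db c_0=2$. We finish with a reformulation
in terms of extensions.

\begin{corollary}
Let $A$ be an infinite-dimensional $C^*$-algebra. Then there are a Banach algebra
$\mathfrak A$ and a continuous surjective homomorphism
$\sigma\colon\mathfrak A\to A$ with $(\Ker\sigma)^2=0$, such that $\sigma$ has a
bounded linear right inverse but no continuous homomorphic right inverse.
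\end{corollary}

\begin{proof}
By Theorem \ref{thm:main}, there are a Banach $A$-bimodule $M$ and a continuous
$2$-cocycle $f\colon A\times A\to M$ that is not a coboundary. Give
$\mathfrak A=A\oplus M$ the product
\[
(a,x)(b,y)=(ab,\ a\cdot y+x\cdot b+f(a,b))
\]
and an equivalent submultiplicative norm, and let $\sigma(a,x)=a$. A continuous
homomorphic right inverse would have the form $a\mapsto(a,-T(a))$ with
$f=\delta T$, which is impossible.
\end{proof}

\end{document}
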